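\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Optimal conditions for maximal Fourier multipliers]{Optimal regularity and decay conditions for maximal operators associated with Fourier multipliers}
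\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study how much regularity and decay the dyadic pieces of a Fourier multiplier need for the maximal operator generated by its dilations to be bounded on $L^p(\R^d)$, $1<p<\infty$. Let $\omega^*$ be the nonincreasing rearrangement of the Besov norms of the pieces. At H\"ormander regularity the optimal condition is $\sum_l\omega^*(l)^2/l<\infty$, which answers a question of Grafakos, Honz\'ik and Seeger in the negative. Below that regularity we prove endpoint estimates in Lorentz sequence spaces, which are optimal for $p\le2$. As a result, we find all spaces $\Sigma^q(B^s_{r,r})$ for which the criterion of Lee and Seo is valid, apart from one critical value of $s$.
\end{abstract}

\maketitle

\section{Introduction}

Many questions on pointwise convergence, for surface averages as well as for evolution equations, lead to a supremum over the dilations of one Fourier multiplier:
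\[
\cM_mf:=\sup_{t>0}|T_{m(t\cdot)}f|,\qquad T_mf(x):=\int_{\R^d}e^{2\pi\ii x\cdot\xi}m(\xi)\wh f(\xi)\,d\xi .
\]
The spherical maximal function of Stein \cite{St} and Bourgain \cite{Bo} is the model case. Criteria for general $m$ go back to Dappa and Trebels \cite{DT} and Rubio de Francia \cite{RdF}. Such a criterion asks that the dyadic pieces of $m$ be regular and that their norms decay. We are interested in the exact balance between these two requirements.

Let $\wh\phi$ be smooth and radial, equal to $1$ for $|\xi|\le5/4$ and to $0$ for $|\xi|\ge3/2$, and put $\wh\psi=\wh\phi-\wh\phi(2\,\cdot)$. For a Banach space $\cB$ of functions on $\R^d$ we set
\[
\omega(k):=\|m(2^k\cdot)\wh\psi\|_{\cB}\quad(k\in\Z),\qquad \|m\|_{\Sigma^q(\cB)}:=\|\omega\|_{\ell^q}.
\]
We write $\omega^*(1)\ge\omega^*(2)\ge\cdots$ for the nonincreasing rearrangement of $\omega$. Throughout, $1<p<\infty$ and $u:=\min\{p,2\}$.

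The weakest known decay conditions are due to Christ, Grafakos, Honz\'ik and Seeger.

\begin{thmA}[\cite{CGHS,GHS}]
Let $\cB$ be the Sobolev space $L^u_s$. Then $\cM_m$ is bounded on $L^p(\R^d)$ in each of the following cases:
\begin{enumerate}
\item $s>\frac du$ and $\sum_l\omega^*(l)/l<\infty$;
\item $s>\frac du+\min\{\frac1p,\frac1{p'}\}$ and $\sum_l\omega^*(l)/(l\sqrt{\log(l+1)})<\infty$.
\end{enumerate}
\end{thmA}

\begin{remark}
An example in \cite{CGHS} shows that no decay slower than $(\log|k|)^{-1/2}$ is sufficient. Problem 3 of \cite{GHS} asks whether $\omega^*(l)\lesssim(\log(2+l))^{-1/2}$ is sufficient when $s$ is large; this is true in the Rademacher model studied there. The decay condition in (2) is also the one used in the recent extension \cite{CLWY} to spectral multipliers.
\end{remark}

In the other direction, Lee and Seo lowered the regularity under a square summability assumption.

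\begin{thmB}[\cite{LS}, Theorem 1.1 and the discussion following it]
Let $\frac1{p_0}=|\frac1p-\frac12|$ and $s>\frac d{p_0}+\min\{\frac12,\frac1p\}$. If $m\in\Sigma^2(B^s_{p_0,p_0})$, then $\cM_m$ is bounded on $L^p(\R^d)$.
\end{thmB}

See \cite{LS2} for a version with restricted sets of dilations.

To state our results, let $1\le r\le\infty$ and $s>0$, and let $\cB$ be any Banach space with continuous embeddings
\[
B^s_{r,1}(\R^d)\subset\cB\subset B^s_{r,\infty}(\R^d).
\]
For instance, $\cB$ may be $B^s_{r,r}$ or $L^r_s$. There are two critical regularities,
\[
s_0:=\max\Big\{\frac1u,\frac1r\Big\}+(d-1)\max\Big\{\frac1r,\Big|\frac1p-\frac12\Big|\Big\},\qquad
s_1:=d\max\Big\{\frac1u,\frac1r\Big\}.
\]
We have $s_0\le s_1$, with strict inequality exactly when $d\ge2$ and $r>u$. For $s_0<s<s_1$ we define $q_s$ by
\[
s=\frac du-\frac{d-1}{q_s}.
\]
In terms of $q_s$, the range $s_0<s<s_1$ reads
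\begin{equation}\label{qrange}
0<\frac1{q_s}<\min\Big\{\frac12,\ \frac1p,\ \frac1u-\frac1r\Big\}.
\end{equation}
Recall that $\|\omega\|_{\ell^{q,p}}^p=\sum_l\omega^*(l)^pl^{p/q-1}$ and $\|\omega\|_{\ell^{q,\infty}}=\sup_ll^{1/q}\omega^*(l)$. The following is our main theorem.

\begin{theorem}\label{main}
Let $1<p<\infty$ and $1\le r\le\infty$.
\begin{enumerate}
\item If $s>s_1$, then
\[
\|\cM_mf\|_p\lesssim\Big(\sum_{l=1}^\infty\frac{\omega^*(l)^2}{l}\Big)^{1/2}\|f\|_p .
\]
\item If $s_0<s<s_1$, then
\[
\|\cM_mf\|_p\lesssim\|\omega\|_{\ell^{q_s,p}}\|f\|_p\quad(p\le2),\qquad
\|\cM_mf\|_p\lesssim\|\omega\|_{\ell^{q_s}}\|f\|_p\quad(p>2).
\]
\end{enumerate}
\end{theorem}

The next theorem shows that neither (1) nor the case $p\le 2$ of (2) can be improved by any condition on the size of $\omega^*$.

\begin{theorem}\label{sharp}
Let $w(1)\ge w(2)\ge\cdots>0$.
\begin{enumerate}
\item If $\sum_lw(l)^2/l=\infty$, there is a radial $m\in C^\infty(\R^d\setminus\{0\})$ such that $\omega^*\lesssim w$ for every choice of $\cB$, and $\cM_m$ is unbounded on $L^p$ for every $p\in(1,\infty)$.
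\item Let $s_0<s<s_1$. Suppose that $p\le2$ and $w\notin\ell^{q_s,p}$, or that $p>2$ and $w\notin\ell^{q_s,\infty}$. Then there is $m$ with $\omega^*\lesssim w$ such that $\cM_m$ is unbounded on $L^p$.
\item If $0<s<s_0$, there is $m\in\cB$ supported in $\{\frac34\le|\xi|\le\frac54\}$ such that $\cM_m$ is unbounded on $L^p$.
\end{enumerate}
\end{theorem}

In particular, Problem 3 of \cite{GHS} has a negative answer. For example, when $s>s_1$ the decay
\[
\omega(k)\lesssim(\log|k|)^{-1/2}(\log\log|k|)^{-b}\qquad(|k|\to\infty)
\]
is sufficient if and only if $b>\frac12$. Part (2) of Theorem A needs $b>1$ and more regularity.

In the scale of Theorem B the result takes the following form.

\begin{corollary}\label{cor}
Let $1\le q\le\infty$ and $s\ne s_0$. Then $\cM_m$ is bounded on $L^p(\R^d)$ for every $m\in\Sigma^q(\cB)$ if and only if $s>s_0$, $q<\infty$, and
\begin{equation}\label{qcond}
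s>\frac du-\frac{d-1}q\quad\text{when }p\le2,\qquad s\ge\frac du-\frac{d-1}q\quad\text{when }p>2.
\end{equation}
\end{corollary}

Let us compare this with Theorem B. For $r=p_0$ the number $s_0$ is the threshold of that theorem, which therefore cannot be lowered. Under the same assumption on $s$, however, $\Sigma^2$ can be replaced by $\Sigma^q$ with $q>\max\{p,2\}$, and \eqref{qcond} gives the exact range of $q$. For $u<r<p_0$ we also need $\frac1r-\frac1{p_0}$ fewer derivatives than Theorem B and the Sobolev embedding would require.

\begin{remark}
The following points are not settled here. We do not treat $s=s_0$, nor $p=1,\infty$. At $s=s_1>s_0$ we only decide the scale $\Sigma^q$. For $p>2$ and $s_0<s<s_1$ the exponent $q_s$ is exact, but we do not decide the conditions between $\ell^{q_s}$ and $\ell^{q_s,\infty}$.
\end{remark}

For part (1) of Theorem \ref{main} we follow \cite{GHS} in passing to dyadic martingales and using sub-Gaussian estimates, which go back to \cite{CWW}. The new point is Lemma \ref{mart}. It treats all decay levels of $\omega$ at once, using the fact that for a fixed dilation they share one square function. Suprema of martingales with logarithmic weights that do not move in time are studied in \cite{CvW}; ours move with the frequency. For part (2) we count the frequencies at which one dilation can produce a peak at a given point (Lemma \ref{count}). The splitting into long and short range parts in Lemma \ref{aver} is modeled on \cite{HNS}. The multiplier in Theorem \ref{sharp}(1) lists all sign patterns, as in \cite{CGHS}. What is new there is that the frequencies of the test function are chosen adaptively, which is impossible in the Rademacher model.

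\begin{notation}
Implicit constants never depend on $m$, $f$ or summation indices, and $\varepsilon$ denotes a positive constant of the same kind. We write $\cD_i$ for the dyadic cubes of side length $2^{-i}$, $\E_i$ for the corresponding conditional expectation, and $\mathbb D_i=\E_{i+1}-\E_i$. A cube $I$ has side length $\ell(I)$ and concentric dilates $cI$. We let $M$ be the Hardy--Littlewood maximal operator and $M_vg=(M|g|^v)^{1/v}$. For the kernels $\psi,\Phi,\varphi$ we write $\Phi_i=2^{id}\Phi(2^i\cdot)$, and so on.
\end{notation}

\section{Preliminaries}

\subsection{Square functions}

By the Fefferman--Stein inequality \cite{FS}, $M_v$ is bounded on $L^p(\ell^2)$ for $1\le v<\min\{p,2\}$. If $\Phi\in\mathscr S$, $\int\Phi=0$ and $2\le P<\infty$, then
\begin{equation}\label{LP}
\Big\|\sum_i\Phi_i*G_i\Big\|_{L^p(\ell^P)}\lesssim\Big\|\Big(\sum_i\|G_i\|_{\ell^P}^2\Big)^{1/2}\Big\|_p .
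\end{equation}
This follows by duality and Minkowski's inequality from the vector-valued Littlewood--Paley inequality \cite[Proposition 6.1.4]{Gr}. We also use the following summation lemma.

\begin{lemma}[\cite{HNS}, Lemma 2.2]\label{sum}
Let $1<p<P<\infty$. Suppose that $\|F_\kappa\|_\beta^\beta\le\kappa^\beta\sigma_\kappa$ for $\beta\in\{1,P\}$ and all $\kappa\in2^\Z$. Then $\|\sum_\kappa F_\kappa\|_p^p\lesssim\sum_\kappa\kappa^p\sigma_\kappa$.
\end{lemma}

Let $g_i\ge0$ be constant on the cubes of $\cD_i$, with $g_i=0$ for all but finitely many $i$. Put
\[
S_i=\Big(\sum_{i'\le i}g_{i'}^2\Big)^{1/2},\quad S=\sup_iS_i,\quad \Omega_\kappa=\{S>\kappa\},\quad E_{i,\kappa}=\{\kappa<S_i\le2\kappa\}
\]
for $\kappa\in2^\Z$. Let $\cW_\kappa$ consist of the maximal cubes $W$ such that, for some $i$, $W\in\cD_i$ and $S_i>\kappa$ on $W$. These cubes partition $\Omega_\kappa$. The set $E_{i,\kappa}$ is a union of cubes of $\cD_i$, each contained in a member of $\cW_\kappa$, and
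\begin{equation}\label{stop}
\sum_ig_i^2\one_{E_{i,\kappa}}\le4\kappa^2\one_{\Omega_\kappa},\qquad\sum_\kappa\kappa^p|\Omega_\kappa|\lesssim\|S\|_p^p .
\end{equation}

\subsection{Decomposition of the maximal operator}\label{decomp}

Assume that $s>s_0$ and that the relevant norm of $\omega$ is finite. Since $s_0\ge d/r$, the function $m$ is bounded. By density we may assume that $\wh f\in C_c^\infty(\R^d\setminus\{0\})$.

Put $m_k=m(2^k\cdot)\wh\psi$, $m_{k,0}=\phi*m_k$, and $m_{k,j}=\psi_j*m_k$ for $j\ge1$. The Fourier transform of $m_{k,j}$ is supported in $\{|x|\le2^{j+1}\}$, and
\begin{equation}\label{symb}
\|m_{k,j}\|_\rho+2^{-j}\|\nabla m_{k,j}\|_\rho\lesssim2^{-js}\omega(k),\qquad1\le\rho\le r .
\end{equation}
For $\rho=r$ this is the definition of $B^s_{r,\infty}$ together with Bernstein's inequality. For $\rho<r$ use H\"older's inequality on $\{|\xi|\le4\}$, and the bound $|m_{k,j}(\xi)|\lesssim_N(2^j|\xi|)^{-N}\|m_k\|_1$ elsewhere.

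Choose $\Phi\in C_c^\infty(\{|x|<1\})$ with $\int\Phi=0$, and $\chi\in C_c^\infty(\R^d\setminus\{0\})$, such that $\chi\wh\Phi=1$ on $\{\frac14\le|\xi|\le2\}$. Let $\wh{f_i}=\chi(2^{-i}\cdot)\wh f$. Only finitely many $f_i$ are nonzero. For $l\in\Z$ and $\tau\in[1,2)$,
\[
T_{m(2^{-l}\tau\cdot)}f=\sum_{j\ge0}\sum_i\Phi_i*G^j_{i,l}(\cdot,\tau),\qquad G^j_{i,l}(\cdot,\tau):=T_{m_{i-l,j}(2^{-i}\tau\cdot)}f_i .
\]

Next we discretize $\tau$. If $J\subset[1,2)$ is a dyadic interval of length $2^{-j}$ with left endpoint $\tau_J$, then
\[
\sup_J|F|\le\int_0^1(|F|+2^{-j}|F'|)(\tau_J+2^{-j}y)\,dy .
\]
Fix $y\in[0,1]$ and $\iota\in\{0,1\}$, and set
\[
G_{i,l,J}:=\big[(2^{-j}\partial_\tau)^\iota G^j_{i,l}\big](\cdot,\tau_J+2^{-j}y).
\]
Let $J_j(\tau)$ be the dyadic interval of length $2^{-j}$ containing $\tau$. By Minkowski's inequality it suffices to choose a partition $\{B_n\}$ of $\Z$ and to estimate, uniformly in $y$ and $\iota$, the $L^p$ norm of
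\begin{equation}\label{disc}
\sup_{l,\tau}\sum_{j\ge0}\sum_n\Big|\sum_{i\in l+B_n}\Phi_i*G_{i,l,J_j(\tau)}\Big| .
\end{equation}

When $i$ is understood, the cubes $\Delta\in\cD_i$ are called \emph{cells}. Put
\[
c_\Delta=\sum_{|\alpha|\le d+1}2^{-i|\alpha|}\sup_\Delta|\partial^\alpha f_i|,\qquad g_i=\sum_{\Delta\in\cD_i}c_\Delta\one_\Delta .
\]
Since $\wh{f_i}$ is supported where $|\xi|\lesssim2^i$, we have $g_i\lesssim Mf_i$. Hence
\begin{equation}\label{sq}
\Big\|\Big(\sum_ig_i^2\Big)^{1/2}\Big\|_p\lesssim\|f\|_p .
\end{equation}
The regularity of $m$ enters only through the next lemma.

\begin{lemma}\label{local}
Let $1\le v\le2\le Q\le\infty$ and $\frac1Q+\frac1r\le\frac1v$. If $|J|=2^{-j}$ and $I\in\cD_{i-j}$, then, summing over cells,
\[
\Big(\sum_{\Delta\subset I}\sup_\Delta|G_{i,l,J}|^Q\Big)^{1/Q}\lesssim2^{-js}\omega(i-l)\Big(\sum_{\Delta\subset9I}c_\Delta^v\Big)^{1/v},
\]
with the usual modification if $Q=\infty$.
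\end{lemma}

\begin{proof}
By scaling let $i=0$. By the Sobolev embedding on each cell, the left side is at most a constant times $\sum_{|\alpha|\le d}\|\partial^\alpha G_{0,l,J}\|_{L^Q(I)}$. Each $\partial^\alpha G_{0,l,J}$ is a linear combination of functions $T_b\partial^{\alpha'}f_0$ with $|\alpha'|\le d+1$. Here $b$ is a dilate, by some $\tau\in[1,2]$, of $m_{-l,j}$ or of a component of $2^{-j}\nabla m_{-l,j}$. The kernel of $T_b$ is supported in $\{|x|\le4\ell(I)\}$, so on $I$ we may replace $\partial^{\alpha'}f_0$ by $F=\one_{9I}\partial^{\alpha'}f_0$. Let $\frac1\rho=\frac1v-\frac1Q$, so that $1\le\rho\le r$. The inequalities of Hausdorff--Young and H\"older give
\[
\|T_bF\|_Q\le\|b\wh F\|_{Q'}\le\|b\|_\rho\|\wh F\|_{v'}\le\|b\|_\rho\|F\|_v .
\]
Now apply \eqref{symb}.
\end{proof}

\section{Proof of Theorem \ref{main}}

In this section we assume Lemmas \ref{mart}, \ref{aver} and \ref{count}, which are proved in Sections \ref{sec:mart} and \ref{sec:count}. We enumerate $\{k:\omega(k)>0\}$ so that $\omega$ is nonincreasing, and call the position of $k$ in this list its \emph{rank}.

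\subsection{The case $s>s_1$}

\begin{lemma}\label{mart}
Let $\Lambda$ be a finite set and let $K_n\ge2^{n+1}$, $w_n\ge0$ for $n\ge0$. For finitely many $i$, suppose that we are given
\begin{itemize}
\item functions $X_{i,\lambda}$, $\lambda\in\Lambda$, constant on the cubes of $\cD_{i+1}$, with $\E_iX_{i,\lambda}=0$;
\item a function $\gamma_i\ge0$, constant on the cubes of $\cD_i$;
\item disjoint sets $\Lambda_{i,n}\subset\Lambda$, $n\ge0$, with $\#\Lambda_{i,n}\le K_n$.
\end{itemize}
Assume that $|X_{i,\lambda}|\le w_n\gamma_i$ for $\lambda\in\Lambda_{i,n}$, and that $X_{i,\lambda}=0$ for $\lambda\notin\bigcup_n\Lambda_{i,n}$. Then
\[
\Big\|\max_\lambda\Big|\sum_iX_{i,\lambda}\Big|\Big\|_p\lesssim\Big(\sum_nw_n^2\log K_n\Big)^{1/2}\Big\|\Big(\sum_i\gamma_i^2\Big)^{1/2}\Big\|_p .
\]
\end{lemma}

Choose $v\in[1,u)$ with $v\le r$ and $s>d/v$, and choose $v_1\in(1,u)$. Lemma \ref{local} with $Q=\infty$ gives
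\begin{equation}\label{ptw}
|G_{i,l,J}|\lesssim2^{-j(s-d/v)}\omega(i-l)M_vg_i,\qquad|J|=2^{-j}.
\end{equation}
As in \cite[Section 4]{GHS}, we have for every $G$ and $h\in\Z$
\begin{equation}\label{transfer}
|\mathbb D_{i+h}(\Phi_i*G)|\lesssim2^{-|h|/v_1'}M_{v_1}G .
\end{equation}
For $h\ge0$ this follows from the mean value theorem. For $h<0$ and $I\in\cD_{i+h}\cup\cD_{i+h+1}$, the function $\one_I*\Phi_i(-\,\cdot)$ is bounded and is supported in the $2^{-i}$-neighborhood of $\partial I$. This set has measure $O(2^h|I|)$, and H\"older's inequality gives \eqref{transfer}.

Fix $j$, $h$ and a finite set $\Lambda$ of pairs $\lambda=(l,J)$ with $|J|=2^{-j}$. Put $X_{i+h,\lambda}=\mathbb D_{i+h}(\Phi_i*G_{i,l,J})$. For $n\ge1$ let $\Lambda_{i+h,n}$ consist of the pairs for which the rank of $i-l$ lies in $[2^{2^n},2^{2^{n+1}})$. For $n=0$ use the ranks $1,2,3$. Since $|X_{i+h,\lambda}|\le2^d\,\E_{i+h}|X_{i+h,\lambda}|$, the bounds \eqref{ptw} and \eqref{transfer} show that Lemma \ref{mart} applies with $w_0=\omega^*(1)$, $w_n=\omega^*(2^{2^n})$ for $n\ge1$, and
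\[
K_n=2^j2^{2^{n+1}},\qquad\gamma_{i+h}=C2^{-|h|/v_1'}2^{-j(s-d/v)}\E_{i+h}M_{v_1}M_vg_i .
\]
Moreover $\sum_n2^nw_n^2\simeq\sum_l\omega^*(l)^2/l$. We use the Fefferman--Stein inequality and \eqref{sq}, sum over $h$, and let $\Lambda$ increase. This gives
\[
\Big\|\sup_{l,\,|J|=2^{-j}}\Big|\sum_i\Phi_i*G_{i,l,J}\Big|\Big\|_p\lesssim(1+j)^{1/2}2^{-j(s-d/v)}\Big(\sum_l\frac{\omega^*(l)^2}l\Big)^{1/2}\|f\|_p .
\]
Summing over $j$ we bound \eqref{disc} for the trivial partition of $\Z$. This proves (1).

\subsection{The case $s_0<s<s_1$}

Here $d\ge2$. Write $q=q_s$ and normalize the norm of $\omega$ in the statement to be $1$. By \eqref{qrange} we can choose $Q$ and $v$ such that
\[
\max\{p,2\}\le Q<q,\qquad\frac1Q+\frac1r\le\frac1v,\qquad v=2\ \text{ if }p\ge2,\qquad p<v\le2\ \text{ if }p<2.
\]

\emph{Step 1: the partition.} Let $N_n=2^{(d-1)n}$, $n\ge0$. When $\omega(k)>0$, let $N(k)$ be the rank of $k$ if $p\le2$, and $N(k)=\omega(k)^{-q}$ if $p>2$. For all $k\in\Z$ define
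\[
\widetilde N(k)=\inf_{k':\,\omega(k')>0}N(k')(1+|k-k'|)^2 .
\]
Define $n(k)\ge0$ by $N_{n(k)}\le\widetilde N(k)<N_{n(k)+1}$, and let $B_n=\{k:n(k)=n\}$. Since $\widetilde N(k)\le(1+|k-k'|)^2\widetilde N(k')$, we have
\begin{equation}\label{slow}
2^{|n(k)-n(k')|}\le2(1+|k-k'|)^2 .
\end{equation}
There are numbers $a_n\lesssim1$ and $2^{-n/4}\le b_n\lesssim1$ such that
\begin{equation}\label{blocks}
\omega\le a_nN_n^{-1/q}\ \text{ on }B_n,\qquad\#B_n\lesssim b_nN_n,\qquad\sum_na_n^pb_n\lesssim1 .
\end{equation}
If $p\le2$, take $a_n=N_n^{1/q}\omega^*(N_n)$ and $b_n=1$, and note that $\#\{\widetilde N\le N\}\le\sum_{1\le\rho\le N}2(N/\rho)^{1/2}\le4N$. If $p>2$, take $a_n=1$ and $b_n=\#B_n/N_n+2^{-n/4}$, and note that $\sum_k\widetilde N(k)^{-1}\lesssim\sum_k\omega(k)^q=1$.

\emph{Step 2: decomposition by height.} For $j\ge0$ and $I\in\cD_{i-j}$ put
\[
\gamma_{j,I}=2^{-jd/u}\Big(\sum_{\Delta\in\cD_i,\ \Delta\subset9I}c_\Delta^v\Big)^{1/v}.
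\]

\begin{lemma}\label{aver}
For each $j$ there is a family $\cP_j$ of dyadic cubes such that
\begin{gather}
\sum_{I\in\cP_j}\gamma_{j,I}^p|I|\lesssim\|f\|_p^p,\label{av1}\\
\Big\|\Big(\sum_I\gamma_{j,I}^2\one_I\Big)^{1/2}\Big\|_p\lesssim\|f\|_p,\qquad
\Big\|\Big(\sum_{I\notin\cP_j}\gamma_{j,I}^2\one_I\Big)^{1/2}\Big\|_p\lesssim2^{-\varepsilon j}\|f\|_p.\label{av2}
\end{gather}
If $p>2$, then also $\|\sup_{j,I}\gamma_{j,I}\one_I\|_p\lesssim\|f\|_p$.
\end{lemma}

We group the terms of \eqref{disc} according to $\nu=j-n\in\Z$. Let $i-l\in B_n$, $|J|=2^{-j}$ and $I\in\cD_{i-j}$. By Lemma \ref{local}, \eqref{blocks} and the definition of $q$,
\[
\Big(\sum_{\Delta\subset I}\sup_\Delta|G_{i,l,J}|^Q\Big)^{1/Q}\le\Gamma_{n,I}:=Ca_n2^{\nu(d-1)/q}\gamma_{j,I}.
\]
For $h\ge0$ we say that a cell $\Delta\subset I$ has \emph{level $h$} for $(i,l,J)$ if
\[
2^{-h-1}\Gamma_{n,I}<\sup_\Delta|G_{i,l,J}|\le2^{-h}\Gamma_{n,I}.
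\]
There are at most $H:=2^{(h+1)Q}$ such cells in $I$. Let $G^{[h]}_{i,l,J}$ be the restriction of $G_{i,l,J}$ to the cells of level $h$.

From now on $h$ and $\nu$ are fixed. Let $P=(Q+q)/2$ if $\nu\ge0$ and $P=2q$ if $\nu<0$, and set
\[
D=1+h+|\nu|,\qquad A=H2^{-\nu(d-1)},\qquad\Theta=2^{-h}2^{\nu(d-1)/q}A^{1/P}.
\]
By the choice of $P$ we have $\Theta\lesssim2^{-\varepsilon D}$. It therefore suffices to prove
\begin{equation}\label{goal}
\Big\|\sup_{l,\tau}\sum_{n\ge\max\{0,-\nu\}}\Big|\sum_{i\in l+B_n}\Phi_i*G^{[h]}_{i,l,J_{n+\nu}(\tau)}\Big|\Big\|_p\lesssim D^2\Theta\|f\|_p .
\end{equation}

\emph{Step 3: a single value of $n$.} Fix $n$ and $j=n+\nu$. Let $Y_i$ be the $\ell^P$ norm of $G^{[h]}_{i,l,J}$ over $l\in i-B_n$ and $|J|=2^{-j}$. For $I\in\cD_{i-j}$,
\[
\Big(\frac1{|I|}\int_IY_i^P\Big)^{1/P}\lesssim\big(N_n2^jH2^{-jd}\big)^{1/P}2^{-h}\Gamma_{n,I}\lesssim\Theta\gamma_{j,I}.
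\]
Hence for $F_i\ge0$,
\[
\int\sum_iY_iF_i\lesssim\Theta\int\sum_i\Big(\sum_{I\in\cD_{i-j}}\gamma_{j,I}\one_I\Big)M_{P'}F_i .
\]
Since $P'<\min\{p',2\}$, the operator $M_{P'}$ is bounded on $L^{p'}(\ell^2)$. By duality and \eqref{LP}, the $n$th term contributes at most
\[
C\Theta\Big\|\Big(\sum_I\gamma_{j,I}^2\one_I\Big)^{1/2}\Big\|_p
\]
to \eqref{goal}. If we keep only the cells lying in a given family of cubes $I$, the same bound holds with the sum restricted to that family.

Let $n_0=C_0D$, with $C_0$ a large constant. By \eqref{av2}, the terms with $n<n_0$ contribute $O(D\Theta\|f\|_p)$. The cubes $I\notin\cP_{n+\nu}$ contribute $O(\Theta\|f\|_p)$ after summation over $n$. It remains to treat the pairs $(n,I)$ with $n\ge n_0$ and $I\in\cP_{n+\nu}$.

\emph{Step 4: summation over large $n$.} Let $\cF$ be a set of pairs $(n,I)$ with $n\ge n_0$ and $\gamma_{n+\nu,I}>0$. Given $x,l,\tau$, consider the integers $i$ with the following property: with $n=n(i-l)$, there are a cube $I\in\cD_{i-n-\nu}$ with $(n,I)\in\cF$ and a cell $\Delta\subset I$ of level $h$ for $(i,l,J_{n+\nu}(\tau))$ such that $x\in3\Delta$. Let $\cN_\cF(x)$ be the supremum over $l$ and $\tau$ of the number of such $i$.

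\begin{lemma}\label{count}
If $C_0$ is large enough, then for $1\le\beta<\infty$,
\[
\|\cN_\cF\|_\beta^\beta\lesssim_\beta D^{2\beta}\min\{1,A\}\,\sigma(\cF),\qquad
\sigma(\cF):=\Big|\bigcup_{(n,I)\in\cF}I\Big|+\sum_{(n,I)\in\cF}b_n|I| .
\]
\end{lemma}

For $\kappa\in2^\Z$ let $\cF_\kappa$ be the set of remaining pairs with $\kappa<a_n\gamma_{n+\nu,I}\le2\kappa$. Then
\[
\sum_\kappa\kappa^p\sigma(\cF_\kappa)\lesssim\|f\|_p^p .
\]
For the second term of $\sigma$ this follows from \eqref{av1} and \eqref{blocks}. The first term is at most the second if $p\le2$, since $b_n=1$. If $p>2$, it is controlled by the last assertion of Lemma \ref{aver}.

Since $\Phi$ is supported in the unit ball, the remaining part of the function in \eqref{goal} is at most $C2^{-h}2^{\nu(d-1)/q}\sum_\kappa\kappa\,\cN_{\cF_\kappa}$. By Lemmas \ref{count} and \ref{sum}, its $L^p$ norm is at most
\[
CD^22^{-h}2^{\nu(d-1)/q}\min\{1,A\}^{1/p}\|f\|_p\le CD^2\Theta\|f\|_p,
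\]
because $P\ge p$. This gives \eqref{goal} and completes the proof of the theorem.

\section{Proof of Lemma \ref{mart}}\label{sec:mart}

We may assume that the $X_{i,\lambda}$ are real and that $\sum_nw_n^2\log K_n=1$. We discard those $n$ with $w_n=0$.

We first work on a dyadic cube $W$, with normalized measure and expectation $\E$. Assume that $\sum_i\gamma_i^2\le1$ on $W$, and that only indices $i$ with $2^{-i}\le\ell(W)$ occur. We claim that
\begin{equation}\label{locmart}
\Big(\E\max_\lambda\Big|\sum_iX_{i,\lambda}\Big|^\beta\Big)^{1/\beta}\lesssim_\beta1,\qquad1\le\beta<\infty .
\end{equation}
Put
\[
Y_{\lambda,n}=w_n^{-2}\sum_{i:\,\lambda\in\Lambda_{i,n}}X_{i,\lambda},\qquad V_{\lambda,n}=w_n^{-2}\sum_{i:\,\lambda\in\Lambda_{i,n}}\gamma_i^2 .
\]
The disjointness and the size of the sets $\Lambda_{i,n}$ give, respectively,
\begin{equation}\label{V}
\sum_nw_n^2V_{\lambda,n}\le1,\qquad\sum_\lambda V_{\lambda,n}\le K_nw_n^{-2}.
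\end{equation}
For $\lambda\in\Lambda_{i,n}$, convexity of the exponential function yields
\[
\E_i\exp(\pm w_n^{-2}X_{i,\lambda})\le\cosh(\gamma_i/w_n)\le\exp\big(\gamma_i^2/(2w_n^2)\big).
\]
Iterating, we obtain $\E[e^{-V_{\lambda,n}/2}\cosh Y_{\lambda,n}]\le1$. Therefore the nonnegative function
\[
Z_n=\sum_\lambda e^{-V_{\lambda,n}/2}(\cosh Y_{\lambda,n}-1)
\]
satisfies
\[
\E Z_n\le\sum_\lambda\E\big(1-e^{-V_{\lambda,n}/2}\big)\le\tfrac12K_nw_n^{-2}.
\]
For every $\lambda$ we have $e^{|Y_{\lambda,n}|}\le2\cosh Y_{\lambda,n}\le2(1+Z_n)e^{V_{\lambda,n}/2}$. Take logarithms, multiply by $w_n^2$ and sum over $n$. By the first inequality in \eqref{V},
\[
\max_\lambda\Big|\sum_iX_{i,\lambda}\Big|\le\frac12+\sum_nw_n^2\log(2+2Z_n).
\]
The function $z\mapsto\log^\beta(e^\beta+z)$ is concave on $[0,\infty)$. By the inequalities of Minkowski and Jensen, the left side of \eqref{locmart} is thus at most
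\[
\frac12+C_\beta\sum_nw_n^2\log(2+K_nw_n^{-2}).
\]
If $w_n\ge1/K_n$, the $n$th term is $O(w_n^2\log K_n)$. Otherwise it is at most $w_n^2\log(2+w_n^{-3})\lesssim w_n\le2^{-n}$. This proves \eqref{locmart}.

In general, we use the stopping cubes of Section 2.1 for the sequence $(\gamma_i)$. Let
\[
F_\kappa=\max_\lambda\Big|\sum_i\one_{E_{i,\kappa}}X_{i,\lambda}\Big| .
\]
This function is supported in $\Omega_\kappa$. By \eqref{stop}, we can apply \eqref{locmart} to $(2\kappa)^{-1}\one_{E_{i,\kappa}}X_{i,\lambda}$ on each $W\in\cW_\kappa$. Hence $\|F_\kappa\|_\beta^\beta\lesssim_\beta\kappa^\beta|\Omega_\kappa|$ for all $\beta$. Since $\max_\lambda|\sum_iX_{i,\lambda}|\le\sum_\kappa F_\kappa$, Lemma \ref{sum} and \eqref{stop} finish the proof.

\section{Proofs of Lemmas \ref{aver} and \ref{count}}\label{sec:count}

\subsection{Proof of Lemma \ref{aver}}

We use the notation of Section 2.1 for the functions $g_i$ of Section \ref{decomp}. By \eqref{sq}, $\|S\|_p\lesssim\|f\|_p$.

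Let $p\ge2$. Then $\gamma_{j,I}^2=|I|^{-1}\int_{9I}g_i^2$, and we let $\cP_j$ consist of all dyadic cubes. By Jensen's inequality,
\[
\sum_I\gamma_{j,I}^p|I|\lesssim\sum_i\|g_i\|_p^p\le\|S\|_p^p .
\]
For $F\ge0$ we have $\int F\sum_I\gamma_{j,I}^2\one_I\lesssim\int S^2MF$, and \eqref{av2} follows by taking $F\in L^{(p/2)'}$. Finally, $\gamma_{j,I}\one_I\lesssim M_2S$, which gives the last assertion for $p>2$.

Let $p<2$. A cell $\Delta\in\cD_i$ with $c_\Delta>0$ lies in exactly one set $E_{i,\kappa}$, and then in exactly one $W\in\cW_\kappa$. Note that $c_\Delta\le2\kappa$. We call $\Delta$ \emph{long range} if $\ell(W)\le2^{j-i}$, and \emph{short range} otherwise. Define $\gamma'_I$ and $\gamma''_I$ like $\gamma_{j,I}$, using only long range and only short range cells, respectively. Then $\gamma_{j,I}\le\gamma_I'+\gamma_I''$.

If a long range cell lies in $9I$, then so does its cube $W$. Since $p<v$,
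\[
(\gamma_I')^p|I|\le2^{-id}\sum_\kappa\ \sum_{\substack{W\in\cW_\kappa,\ W\subset9I\\2^{-i}\le\ell(W)\le\ell(I)}}(2\kappa)^p\big(2^i\ell(W)\big)^{dp/v}.
\]
Summing over $I$ and $i$ we find
\begin{equation}\label{long}
\sum_I(\gamma_I')^p|I|\lesssim\sum_\kappa\kappa^p\sum_{W\in\cW_\kappa}|W|\sum_{i:\,2^i\ell(W)\ge1}\big(2^i\ell(W)\big)^{-d(1-p/v)}\lesssim\|S\|_p^p .
\end{equation}

Define $\gamma_I^\kappa$ using only the short range cells in $E_{i,\kappa}$. Then $\gamma''_I\le\sum_\kappa\gamma_I^\kappa$. With $\varepsilon=d(\frac1p-\frac1v)$, H\"older's inequality gives
\[
\gamma_I^\kappa\lesssim2^{-\varepsilon j}\Big(\frac1{|I|}\int_{9I}g_i^2\one_{E_{i,\kappa}}\Big)^{1/2}.
\]
If $\gamma_I^\kappa\neq0$, then $9I$ meets some $W\in\cW_\kappa$ larger than $I$, so $I\subset9W$. Thus $F_\kappa=(\sum_I(\gamma_I^\kappa)^2\one_I)^{1/2}$ is supported in a set of measure at most $9^d|\Omega_\kappa|$. By \eqref{stop} we get $\|F_\kappa\|_\beta^\beta\lesssim(2^{-\varepsilon j}\kappa)^\beta|\Omega_\kappa|$ for $\beta=2$, and hence for $\beta=1$. Lemma \ref{sum} now yields
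\begin{equation}\label{short}
\Big\|\Big(\sum_I(\gamma_I'')^2\one_I\Big)^{1/2}\Big\|_p\lesssim2^{-\varepsilon j}\|S\|_p .
\end{equation}
Let $\cP_j=\{I:\gamma_I'\ge\gamma_I''\}$. Then \eqref{av1} and \eqref{av2} follow from \eqref{long}, \eqref{short} and $\ell^p\subset\ell^2$.

\subsection{Proof of Lemma \ref{count}}

Write $\sigma=\sigma(\cF)$ and assume that it is finite. Let $I\in\cD_{i-n-\nu}$. A \emph{tile} of the pair $(n,I)$ is a quadruple $T=(i,l,J,\Delta)$ such that $i-l\in B_n$, $|J|=2^{-n-\nu}$, $\Delta\in\cD_i$, and $\Delta\subset3\widetilde\Delta$ for some cell $\widetilde\Delta\subset I$ of level $h$ for $(i,l,J)$. Then $\Delta\subset3I$, and for given $l$ and $J$ the pair has at most $3^dH$ tiles. By \eqref{blocks}, the tiles of all pairs in $\cF$ satisfy
\begin{equation}\label{total}
\sum_T|\Delta|\lesssim\sum_{(n,I)\in\cF}b_nN_n2^{n+\nu}H2^{-(n+\nu)d}|I|\le A\sigma .
\end{equation}
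For $\cG\subset\cF$, the number $\cN_\cG(x)$ is the supremum over $l,\tau$ of the number of tiles $(i,l,J,\Delta)$ of $\cG$ with $\tau\in J$ and $x\in\Delta$. For given $l,\tau,x$ these tiles have distinct indices $i$.

Call $(n,I)\in\cF$ \emph{crowded} if $I$ is contained in more than $2^{n/2}$ cubes $I'$ with $(n,I')\in\cF$. Let $\cG_n$ be the set of crowded pairs with first entry $n$, and let $\cG_*$ be the set of all pairs which are not crowded. For each $n$, the cubes $I$ with $(n,I)\in\cG_*$ have overlap at most $2^{n/2}$. By Chebyshev's inequality and $b_n\ge2^{-n/4}$, the cubes of $\cG_n$ cover a set of measure at most $2^{-n/4}\sigma$. Since $|\bigcup3I|\le3^d|\bigcup I|$ for any family of dyadic cubes,
\begin{equation}\label{supp}
|\{\cN_\cG>0\}|\lesssim\theta\sigma,\qquad\text{where }\theta=1\text{ for }\cG=\cG_*,\quad\theta=2^{-n/4}\text{ for }\cG=\cG_n .
\end{equation}

Let $\cG$ be one of these families and let $C_1$ be a large integer. A tile $T'=(i',l,J',\Delta')$ of $\cG$ is a \emph{successor} of a tile $T=(i,l,J,\Delta)$ of $\cG$ if
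\[
i'\ge i+C_1D,\qquad\Delta'\subset\Delta,\qquad J'\cap J\neq\emptyset .
\]
We claim that
\begin{equation}\label{pack}
\sum_{T'\text{ successor of }T}|\Delta'|\le\tfrac12|\Delta| .
\end{equation}
Let $n=n(i-l)$, and let $T'$ be a tile of $(n',I')$, so that $n'=n(i'-l)$. For each $i'$ there are at most $2^{(n'-n)_+}$ choices of $J'$.

Suppose first that $\ell(I')\ge\ell(\Delta)$. For each $i'$ there are at most $3^d$ choices of $I'$. By \eqref{slow}, these successors contribute at most
\[
CH\sum_{i'\ge i+C_1D}(1+i'-i)^22^{-(i'-i)d}|\Delta| .
\]
Since $H\le2^{QD}$, this is at most $|\Delta|/4$ when $C_1$ is large.

Suppose next that $\ell(I')<\ell(\Delta)$, so that $I'\subset3\Delta$. These successors contribute at most
\[
CH\sum_{n'\ge n_0}2^{(n'-n)_+}2^{-(n'+\nu)d}\sum_{I'}|I'| .
\]
Here $I'\subset3\Delta$, $(n',I')\in\cG$, and $I'\in\cD_{i'-n'-\nu}$ for some $i'\in l+B_{n'}$. If $\cG=\cG_*$, the inner sum is at most $2^{n'/2}|3\Delta|$, and we get
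\[
CH2^{|\nu|d}\sum_{n'\ge n_0}2^{-n'(d-3/2)}|\Delta| .
\]
If $\cG=\cG_n$, only $n'=n$ occurs, the inner sum is at most $\#B_n\,|3\Delta|$, and we get $CH2^{|\nu|d}2^{-n}|\Delta|$. Since $d\ge2$ and $n_0=C_0D$, both bounds are at most $|\Delta|/4$ when $C_0$ is large. This proves \eqref{pack}.

Let $\mu\ge0$ be an integer. If $\cN_\cG(x)>\mu C_1D$, then $x$ lies in the last cell of a chain of $\mu+1$ tiles, each a successor of the preceding one. By \eqref{total}, \eqref{supp} and \eqref{pack},
\[
|\{\cN_\cG>\mu C_1D\}|\lesssim\min\{\theta,2^{-\mu}A\}\,\sigma .
\]
Consequently,
\[
\|\cN_\cG\|_\beta\lesssim_\beta D\big(1+\log_+(A/\theta)\big)\big(\min\{\theta,A\}\,\sigma\big)^{1/\beta}.
\]
Since $\log_+A\lesssim D$, this is the asserted bound when $\cG=\cG_*$. For the other families we obtain
\[
\sum_{n\ge n_0}\|\cN_{\cG_n}\|_\beta\lesssim_\beta D\sum_{n\ge n_0}n\,2^{-n/(4\beta)}\sigma^{1/\beta}\lesssim_\beta D\big(2^{-n_0/8}\sigma\big)^{1/\beta}.
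\]
We have $2^{-n_0/8}\le\min\{1,A\}$ if $C_0\ge8d$. As $\cN_\cF\le\cN_{\cG_*}+\sum_n\cN_{\cG_n}$, the lemma follows.

\section{Proof of Theorem \ref{sharp}}

Fix a radial $\eta\in C_c^\infty(\{\frac34<|\xi|<\frac54\})$ which equals $1$ for $\frac78\le|\xi|\le\frac98$. If $m=\sum_km_k(2^{-k}\cdot)$ and each $m_k$ is supported in $\{\frac34\le|\xi|\le\frac54\}$, then $\omega(k)=\|m_k\|_\cB$.

\subsection{Proof of (1)}

For $n\ge1$ let $K_n=2^{2^n}$ and $L_n=2^{n-1}$. Then $K_{n+1}=K_n^2$ and $L_n2^{L_n}<K_n$. Put $\epsilon_\nu(\sigma)=(-1)^{\lfloor\sigma/2^{\nu-1}\rfloor}$. As $\sigma$ runs from $0$ to $2^{L_n}-1$, the vector $(\epsilon_\nu(\sigma))_{1\le\nu\le L_n}$ runs through all choices of signs.

Every integer $k\in[K_n,K_{n+1})$ can be written uniquely as
\[
k=(\sigma L_n+\nu)K_n+\rho,\qquad\sigma\ge0,\quad1\le\nu\le L_n,\quad0\le\rho<K_n .
\]
Set $\mu_k=w(K_{n+1})\epsilon_\nu(\sigma)$. Set $\mu_k=0$ for $k<4$, and define
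\[
m(\xi)=\sum_k\mu_k\eta(2^k\xi).
\]
Then $\omega(-k)\lesssim w(k)$ for $k\ge4$, and $\omega$ vanishes otherwise. Hence $\omega^*\lesssim w$.

Fix $n_*\ge1$. For $x\in[0,1)^d$ we define integers depending on $x$ by downward recursion. Start from $l_{n_*}=K_{n_*+1}$. Given $l_n$ with $n\ge1$, put
\[
i_{n,\nu}=l_n-\nu K_n,\qquad1\le\nu\le L_n .
\]
Choose $\sigma_n\in[0,2^{L_n})$ so that $\epsilon_\nu(\sigma_n)$ is the sign of $\cos(2\pi2^{i_{n,\nu}}x_1)$ for every $\nu$; we ignore the null set where a cosine vanishes. Then put $l_{n-1}=l_n+\sigma_nL_nK_n$.

By induction on $n$ we have $0\le l_0-l_{n-1}<K_n$. Since
\[
l_0-i_{n,\nu}=(\sigma_nL_n+\nu)K_n+(l_0-l_{n-1})\in[K_n,K_{n+1}),
\]
it follows that
\begin{equation}\label{signs}
\mu_{l_0-i_{n,\nu}}\cos(2\pi2^{i_{n,\nu}}x_1)=w(K_{n+1})\,|\cos(2\pi2^{i_{n,\nu}}x_1)| .
\end{equation}
Thus the single dilation $2^{-l_0}$ produces the right signs at all stages.

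For $n'>n$ we have $l_{n'}\le l_n$, and so
\[
i_{n,\nu}-i_{n',\nu'}\ge K_{n+1}-L_nK_n\ge K_n+2 .
\]
Also $i_{n,\nu}\ge K_n$. Let $U_{n,i}$ be the set of $x\in[0,1)^d$ such that $i=i_{n,\nu}(x)$ for some $\nu$. If $x\in U_{n,i}$, all signs inspected before stage $n$ are constant on the dyadic cube of side length $2^{K_n-i}$ containing $x$. So $U_{n,i}$ is a union of such cubes. For fixed $i$ the sets $U_{n,i}$ are disjoint, and $\sum_i\one_{U_{n,i}}=L_n$ on $[0,1)^d$.

Let $\varphi\in\mathscr S$ with $\int\varphi=1$ and with $\wh\varphi$ supported in $\{|\xi|\le\frac18\}$. Given $z_n\ge0$ with $\sum_{n\le n_*}z_n^2=1$, put
\[
\gamma_i=\sum_{n\le n_*}z_nL_n^{-1/2}\one_{U_{n,i}},\qquad f(x)=\sum_ie^{2\pi\ii2^ix_1}(\varphi_i*\gamma_i)(x).
\]
The Fourier transform of the $i$th term is supported where $\eta(2^{-i}\xi)=1$, and $\sum_i\gamma_i^2=\one_{[0,1)^d}$. By \eqref{LP} and the Fefferman--Stein inequality, $\|f\|_p\lesssim1$. Moreover, for $l\in\Z$,
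\[
T_{m(2^{-l}\cdot)}f(x)=\sum_i\mu_{l-i}e^{2\pi\ii2^ix_1}(\varphi_i*\gamma_i)(x).
\]
Working cube by cube, we see that $\|\varphi_i*\one_{U_{n,i}}-\one_{U_{n,i}}\|_1\lesssim2^{-K_n}|U_{n,i}|$. Hence
\[
\sum_i\|\varphi_i*\gamma_i-\gamma_i\|_1\lesssim\sum_nz_nL_n^{1/2}2^{-K_n}\lesssim1 .
\]
Now take $l=l_0(x)$, take real parts and use \eqref{signs}. The mean of $|\cos(2\pi2^ix_1)|$ over $U_{n,i}$ is $2/\pi$, so
\[
\|\cM_mf\|_p\ge\int_{[0,1)^d}\cM_mf\ge\frac2\pi\sum_{n\le n_*}z_nL_n^{1/2}w(K_{n+1})-Cw(1).
\]
With the best choice of $(z_n)$ the last sum equals $(\sum_{n\le n_*}2^{n-1}w(K_{n+1})^2)^{1/2}$. It tends to infinity with $n_*$, because $\sum_lw(l)^2/l=\infty$. This proves (1).

\subsection{Proof of (2)}

The remaining examples are variants of the classical oscillatory multipliers. If a smooth function $g$ is supported in a set of measure $V$ and $|\partial^\alpha g|\lesssim_\alpha R^{|\alpha|}$ with $R\ge1$, then
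\begin{equation}\label{besov}
\|g\|_\cB\lesssim\|g\|_{B^s_{r,1}}\lesssim R^sV^{1/r}.
\end{equation}
Let $\wh{F}\ge0$ be a nonzero smooth function supported in $\{|\xi-e_1|\le\frac1{20}\}$, so that $|F|\gtrsim1$ on the unit ball. Let $\theta=0$ if $p\le2$ and $\theta=R$ if $p>2$. For $|y|=R$ put
\[
\wh{F_R}(\xi)=|\xi|^{-\ii\theta}\wh F(\xi),\qquad m^y(\xi)=e^{-2\pi\ii y\cdot\xi}|\xi|^{\ii\theta}\eta(\xi).
\]
Then
\begin{equation}\label{ex}
\|m^y\|_\cB\lesssim R^s,\qquad\|F_R\|_p\lesssim R^{\frac dp-\frac du},\qquad|T_{m^y(\tau\cdot)}F_R(x)|=|F(x-\tau y)|
\end{equation}
for $1\le\tau\le\frac{21}{20}$. The second bound is trivial for $p\le2$. For $p>2$ it follows from $\|F_R\|_2\lesssim1$ and the stationary phase bound $\|F_R\|_\infty\lesssim R^{-d/2}$, since $\log|\xi|$ has a nondegenerate Hessian.

Let $q=q_s$ and $N_n=2^{(d-1)n}$. For $n\ge3$ choose points $y_k$, $N_n\le k<2N_n$, on the sphere $|y|=2^n$, with mutual distances at least a constant $c\in(0,1)$. Define
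\[
m=\sum_{n\ge3}\ \sum_{N_n\le k<2N_n}w(N_{n+1})2^{-ns}\,m^{y_k}(2^{-k}\cdot).
\]
Then $\omega^*\lesssim w$. Let $E_n$ be the union of the $c/3$-neighborhoods of the $N_n$ segments $\{\tau y_k:1\le\tau\le\frac{21}{20}\}$. The sets $E_n$ are disjoint and $|E_n|\gtrsim2^{nd}$. Taking $t=2^k\tau$ in \eqref{ex}, we get
\[
\cM_mF_{2^n}\gtrsim w(N_{n+1})2^{-ns}\quad\text{on }E_n .
\]
If $p\le2$, then $F_{2^n}=F$ for all $n$, and
\[
\|\cM_mF\|_p^p\gtrsim\sum_n\big(N_n^{1/q}w(N_{n+1})\big)^p=\infty .
\]
If $p>2$, then $\|\cM_mF_{2^n}\|_p/\|F_{2^n}\|_p\gtrsim N_n^{1/q}w(N_{n+1})$, which is unbounded. This proves (2).

\subsection{Proof of (3)}

Consider the Banach space of all $m\in B^s_{r,1}$ supported in $\{\frac34\le|\xi|\le\frac54\}$. Suppose that $\cM_m$ is bounded on $L^p$ for each such $m$. By Fatou's lemma the operator norm is a lower semicontinuous seminorm on this space. The uniform boundedness principle then gives $\|\cM_m\|_{L^p\to L^p}\lesssim\|m\|_{B^s_{r,1}}$. We test this inequality as $R\to\infty$, using \eqref{besov}.

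First, a bump function of width $1/R$ at $e_1$, together with $\|m\|_\infty\le\|T_m\|_{L^p\to L^p}$, gives $s\ge d/r$.

Second, \eqref{ex} shows that $\cM_{m^y}F_R\gtrsim1$ on a set of measure $\gtrsim R$. Hence
\begin{equation}\label{one}
\|\cM_{m^y}\|_{L^p\to L^p}\gtrsim R^{\frac du-\frac{d-1}p}.
\end{equation}
For $p>2$ this gives
\begin{equation}\label{second}
s\ge\frac1u+(d-1)\Big|\frac1p-\frac12\Big| .
\end{equation}
It also gives \eqref{second} for all $p$ when $d=1$. For $p\le2$ and $d\ge2$, take $m=e^{-2\pi\ii R|\xi|}\eta$ and a radial, nonzero $\wh f\ge0$ supported in $\{\frac{19}{20}\le|\xi|\le\frac{21}{20}\}$. The Fourier transform of the surface measure on the unit sphere equals
\[
2|z|^{-\frac{d-1}2}\cos\big(2\pi|z|-\tfrac{\pi(d-1)}4\big)+O\big(|z|^{-\frac{d+1}2}\big).
\]
Polar coordinates therefore give $|T_{m(\tau\cdot)}f(x)|\gtrsim R^{-(d-1)/2}$ for $|x|=\tau R$ and $1\le\tau\le\frac{21}{20}$. Thus $s\ge\frac dp-\frac{d-1}2$, which is \eqref{second} again.

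Third, let $d\ge2$ and write $\xi=(\xi_1,\xi')$. Let $b$ and $F_R$ be the one-dimensional symbol and function from \eqref{ex}. Take $m(\xi)=b(\xi_1)\zeta(R\xi')$ and $f(x)=F_R(x_1)g(x'/R)$. Here $\zeta\in C_c^\infty$ equals $1$ for $|\xi'|\le2$, and $\wh g\neq0$ is smooth and supported in the unit ball. For $1\le\tau\le\frac{21}{20}$ the operator $T_{m(\tau\cdot)}$ acts on the first factor only. The one-dimensional case of \eqref{one} gives the lower bound $R^{1/u}$, while $\|m\|_{B^s_{r,1}}\lesssim R^{s-(d-1)/r}$. Hence $s\ge\frac1u+\frac{d-1}r$.

The largest of these three lower bounds is $s_0$. This proves (3).

\section{Application to the spaces $\Sigma^q(\cB)$}

We now prove Corollary \ref{cor}. The conditions $q<\infty$ and $s>s_0$ are necessary by Theorem \ref{sharp}(1) with $w\equiv1$ and by Theorem \ref{sharp}(3). Assume that they hold.

If $s\ge s_1$, then \eqref{qcond} is automatically satisfied. For $s>s_1$ boundedness follows from Theorem \ref{main}(1), since $\omega^*(l)\le l^{-1/q}\|\omega\|_{\ell^q}$. For $s=s_1>s_0$ choose $s'\in(s_0,s_1)$ with $q_{s'}>q$, and apply Theorem \ref{main}(2) with $B^{s'}_{r,\infty}\supset\cB$.

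Let $s_0<s<s_1$. Then \eqref{qcond} says that $q<q_s$ if $p\le2$, and that $q\le q_s$ if $p>2$. In these cases Theorem \ref{main}(2) applies, because $\ell^q\subset\ell^{q_s,p}$ and $\ell^q\subset\ell^{q_s}$, respectively. If $q>q_s$, use Theorem \ref{sharp}(2) with $w(l)=l^{-1/\tilde q}$, where $q_s<\tilde q<q$. If $q=q_s$ and $p\le2$, use it with
\[
w(l)=l^{-1/q}(\log(l+1))^{-1/p}.
\]
This sequence is not in $\ell^{q,p}$, and it is in $\ell^q$ because $q>2\ge p$ by \eqref{qrange}. The corollary is proved.

\begin{thebibliography}{99}

\bibitem{Bo} J. Bourgain, \emph{Averages in the plane over convex curves and maximal operators}, J. Analyse Math. 47 (1986), 69--85.

\bibitem{CWW} S.-Y. A. Chang, J. M. Wilson and T. H. Wolff, \emph{Some weighted norm inequalities concerning the Schr\"odinger operators}, Comment. Math. Helv. 60 (1985), 217--246.

\bibitem{CLWY} P. Chen, X. Lin, L. Wu and L. Yan, \emph{On maximal functions generated by H\"ormander-type spectral multipliers}, arXiv:2410.01164.

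\bibitem{CGHS} M. Christ, L. Grafakos, P. Honz\'ik and A. Seeger, \emph{Maximal functions associated with Fourier multipliers of Mikhlin--H\"ormander type}, Math. Z. 249 (2005), 223--240.

\bibitem{CvW} S. Cox and J. van Winden, \emph{Sharp supremum and H\"older bounds for stochastic integrals indexed by a parameter}, arXiv:2409.13615.

\bibitem{DT} H. Dappa and W. Trebels, \emph{On maximal functions generated by Fourier multipliers}, Ark. Mat. 23 (1985), 241--259.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. 93 (1971), 107--115.

\bibitem{Gr} L. Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer, 2014.

\bibitem{GHS} L. Grafakos, P. Honz\'ik and A. Seeger, \emph{On maximal functions for Mikhlin--H\"ormander multipliers}, Adv. Math. 204 (2006), 363--378. Numbering as in arXiv:math/0501114.

\bibitem{HNS} Y. Heo, F. Nazarov and A. Seeger, \emph{Radial Fourier multipliers in high dimensions}, Acta Math. 206 (2011), 55--92.

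\bibitem{LS} J. B. Lee and J. Seo, \emph{Maximal operators associated with Fourier multipliers and applications}, J. Funct. Anal. 284 (2023); arXiv:2206.05609.

\bibitem{LS2} J. B. Lee and J. Seo, \emph{Maximal operators given by Fourier multipliers with dilation of fractional dimensions}, arXiv:2405.16855.

\bibitem{RdF} J. L. Rubio de Francia, \emph{Maximal functions and Fourier transforms}, Duke Math. J. 53 (1986), 395--404.

\bibitem{St} E. M. Stein, \emph{Maximal functions. I. Spherical means}, Proc. Nat. Acad. Sci. U.S.A. 73 (1976), 2174--2175.

\end{thebibliography}

\end{document}
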